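\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }

\begin{document}

\title[Rhombus tilings with fixed rhombi]{The number of rhombus tilings of a hexagon which contain fixed rhombi: uniform formulas and the limits of single sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

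\begin{abstract}
We express the number of rhombus tilings of an arbitrary hexagon which contain an arbitrary fixed rhombus as an integral of three Jacobi polynomials, and as a double hypergeometric sum. We prove that no formula in terms of terminating single hypergeometric sums exists, even on the symmetry axis for which Fulmek and Krattenthaler asked for a uniform formula. At any fixed distance from the center, however, single sums do suffice. As a consequence, the $1/3$-phenomenon extends from one rhombus to all finite patterns of rhombi.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $a,b,c$. By MacMahon's theorem on plane partitions, the hexagon with side lengths $a,b,c,a,b,c$ and angles of $120^\circ$ has
\[
\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\]
tilings by rhombi, a rhombus being the union of two adjacent unit triangles. Counting the tilings which contain prescribed rhombi thus amounts to finding the probability that a uniformly random tiling contains them. We state all results in terms of this probability.

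Two kinds of exact formulas are known. Those of the first kind are single hypergeometric sums, and they apply to special positions. For the hexagon with sides $N,M,N,N,M,N$ they were found for the central rhombus \cite{CK,HG}, and for all rhombi on the symmetry axis which crosses the sides of length $M$ \cite{FK1}. On the axis parallel to these sides, Fulmek and Krattenthaler \cite{FK2} treated the rhombi one, two and three half units from the center. Fischer \cite{Fi} treated the central and almost central rhombi of an arbitrary hexagon. Formulas of the second kind apply to all positions, but need more summations. Triple sums are due to Fischer \cite{Fi} and Johansson \cite{Jo}. The whole inverse Kasteleyn matrix was computed in \cite{BGR,Gi,Pe}, in Petrov's paper \cite{Pe} as a double contour integral. Recently, using computer algebra, Sch\"onfelder \cite{Sch} proved Krattenthaler's conjecture \cite{Kr} that, near the center of an almost regular hexagon, the probability of one rhombus is $1/3$ plus a closed form expression.

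In \cite[Sec.~8, (2)]{FK2} it is asked whether the entire parallel axis admits a uniform formula, as the other axis does. We determine the number of summations that such a formula needs. Two are enough (Corollary~\ref{cor:axis}), and one is not (Theorem~\ref{thm:no}, our main result). We also extend the single sum formulas of \cite{FK2,Fi} to every fixed distance from the center of every hexagon, and Sch\"onfelder's theorem to any number of rhombi.

We use the following coordinates. Let $S=a+b+c$ and $n=(n_1,n_2,n_3)=(b+c,c+a,a+b)$. Write $|x|=x_1+x_2+x_3$, and let $e_1,e_2,e_3$ be the unit vectors. The three families of lattice lines cut the hexagon into $n_1$, $n_2$ and $n_3$ strips. Numbering the strips identifies the unit triangles with the vectors $x\in\Z^3$ such that $0\le x_i<n_i$ and either $|x|=S-2$ (\emph{black} triangles) or $|x|=S-1$ (\emph{white} triangles). A rhombus is a pair $\{y-e_i,y\}$ with $y$ white. By symmetry we may take $i=3$. As usual, $(x)_j=x(x+1)\cdots(x+j-1)$.

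\begin{thm}\label{thm:int}
Put $p_i=y_i$ and $q_i=n_i-y_i$. The probability of the rhombus $\{y-e_3,y\}$ equals
\begin{equation}\label{eq:int}
p_3q_3\int_0^1\hyp(-p_1,q_1;1;t)\,\hyp(-p_2,q_2;1;t)\,\hyp(1-p_3,1+q_3;2;t)\,dt.
\end{equation}
If $p_3\le q_3$, which can always be arranged by a half turn, it also equals
\begin{equation}\label{eq:double}
\frac{q_3!}{(p_3-1)!}\sum_{i=0}^{q_1-1}\sum_{j=0}^{q_2-1}
\frac{(1-q_1)_i(1+p_1)_i\,(1-q_2)_j(1+p_2)_j}{i!^2\,j!^2}\,
\frac{(1-i-j)_{p_3-1}}{(1+i+j)_{q_3}}.
\end{equation}
\end{thm}

Double sums can also be obtained by taking residues in \cite{Pe}. The new feature is the single integral, in which the three directions separate.

Let $P(N,M,l)$, $0\le l<N+M$, be the probability of the $l$-th rhombus on the parallel axis of the hexagon with sides $N,M,N,N,M,N$.

\begin{cor}\label{cor:axis}
With $l'=N+M-1-l$ we have
\[
P(N,M,l)=N\sum_{i=0}^{l}\sum_{j=0}^{l'}
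\frac{(-l)_i(l'+1)_i\,(-l')_j(l+1)_j}{i!^2\,j!^2}\,
\frac{(1-i-j)_{N-1}}{(1+i+j)_N}.
\]
\end{cor}

To show that this is optimal we must define single sums. A \emph{sector} is a set $s_0+(\cC\cap D\Z^3)$ of admissible triples $s=(N,M,l)$, where $s_0\in\Z^3$, $D$ is a positive integer, and $\cC\subset\mathbb R^3$ is a nonempty open convex cone, however narrow. A \emph{single sum} on a sector is a function
\begin{equation}\label{eq:single}
\sum_{k=u(s)}^{v(s)}p(s,k)\,\Phi(s,k),\qquad
\Phi=\zeta_0^k\zeta_1^N\zeta_2^M\zeta_3^l\prod_i\Gamma\big(\lambda_i(s,k)\big)^{\pm1}.
\end{equation}
Here $p\in\C(s)[k]$, the $\zeta_j$ are nonzero complex numbers, and the product is finite. Each of $u,v,\lambda_i$ is a linear form with rational coefficients plus a complex constant. The limits $u,v$ are integer valued, and no $\lambda_i$ takes a value in $\{0,-1,-2,\dots\}$ in the range of summation.

These are the sums of proper hypergeometric terms (cf.\ \cite{PWZ}). After shrinking the sector and splitting the range of summation, they cover binomial coefficients, shifted factorials, linear denominators, integer parts, minima and maxima in the limits, and case distinctions by congruences or linear inequalities. The formulas of \cite{FK1,FK2} are of this type.

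\begin{thm}\label{thm:no}
There is no sector on which $P(N,M,l)$ equals a finite sum of single sums. This remains true if the zeros of a nonzero polynomial in $N,M,l$ are removed from the sector.
\end{thm}

The situation changes if the distance from the center is fixed. For a vector $A=(A_1,A_2,A_3)$ of nonnegative integers let $\mu=(A_2+A_3,A_3+A_1,A_1+A_2)$ and
\begin{gather*}
H(A)=\binom{2A_1}{A_1}\binom{2A_2}{A_2}\binom{2A_3}{A_3}\bigg/\binom{2|A|}{|A|},\\
\Sigma_3=\sum_{k=0}^{\min(A_1,A_2)}\frac{2A_1+2A_2-4k+1}{2|A|-2k+1}\,H(A_1-k,A_2-k,A_3+k).
\end{gather*}
Define $\Sigma_1$ and $\Sigma_2$ by permuting the indices. Let $\cR$ be the ring obtained from $\Q[A_1,A_2,A_3]$ by inverting all $A_i+j$, $\mu_i+j$ and $|A|+j$ with $j\in\Q$. Finally, let $d\in\Z^3$ with $|d|=1$. If $d_i$ is the only positive coordinate of $d$, and $d_j$ is either of the others, put
\[
\beta(d)=(-1)^{d_i-1}\binom{d_i-1}{-d_j},\qquad \Omega(d)=\beta(d)\,\Sigma_i.
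\]
If $d$ has two positive coordinates, put $\beta(d)=\Omega(d)=0$.

\begin{thm}\label{thm:center}
Fix $\alpha\in\Z^3$ and consider the hexagon with sides $(a,b,c)=2A+\alpha$. Fix vectors $\xi^j,\eta^j\in\Z^3$ such that $\{\mu+\xi^j,\mu+\eta^j\}$, $1\le j\le k$, are distinct rhombi, with $\mu+\eta^j$ white. Then there are rational functions $R_{ij}\in\cR$ such that, if $A_1,A_2,A_3$ are sufficiently large, the probability that a tiling contains all $k$ rhombi equals
\[
\det_{1\le i,j\le k}\big(\Omega(\eta^j-\xi^i)+R_{ij}(A)\,H(A)\big).
\]
In particular, one rhombus $\{y-e_3,y\}$ has probability $\Sigma_3+R(A)H(A)$ with $R\in\cR$, and the sum $\Sigma_3$ is the same for all positions and all $\alpha$.
\end{thm}

\begin{cor}\label{cor:third}
If $A_1=A_2=A_3=m$ is sufficiently large, this probability equals
\[
\frac1{3^k}\det_{1\le i,j\le k}\big(\beta(\eta^j-\xi^i)\big)
+\sum_{j=1}^k f_j(m)\left(\binom{2m}m^3\bigg/\binom{6m}{3m}\right)^{j}
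\]
with rational functions $f_1,\dots,f_k$.
\end{cor}

The case $k=1$ is Sch\"onfelder's theorem. In general, the constant which replaces $1/3$ depends only on the shape of the pattern. For example, it is $2/27$ for three rhombi which form a unit hexagon. Our proof needs no computer, and it explains the phenomenon, as requested in \cite[Sec.~8, (1)]{FK2}.

Section~2 reduces these results to a few statements proved later. Section~3 inverts the Kasteleyn matrix, and Section~4 studies the inverse near the center. Sections~5 and~6, which are independent of Sections~3 and~4, contain the details for Theorem~\ref{thm:no}.

\section{Outline of proofs}

The Kasteleyn matrix of the hexagon is the $0$--$1$ matrix which records adjacency between white and black triangles. Let $G_n(x,y)$, with $x$ black and $y$ white, be the entries of its inverse. By Kenyon's theorem \cite{Ke}, a random tiling contains the distinct rhombi $\{x^j,y^j\}$, $1\le j\le k$, with probability
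\begin{equation}\label{eq:kenyon}
\det_{1\le i,j\le k}\big(G_n(x^i,y^j)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:int} and Corollary~\ref{cor:axis}]
Formula \eqref{eq:int} is the case $x=y-e_3$ of Proposition~\ref{prop:inv}. To its first two factors apply Euler's transformation
\[
\hyp(-p,q;1;t)=(1-t)^{1+p-q}\,\hyp(1-q,1+p;1;t).
\]
Since $\sum_i(q_i-p_i)=2$, the powers of $1-t$ combine to $(1-t)^{q_3-p_3}$. Now expand these two factors in powers of $t$. For $1\le p\le q$, the beta integral and the Pfaff--Saalsch\"utz summation give
\[
pq\int_0^1t^j(1-t)^{q-p}\,\hyp(1-p,1+q;2;t)\,dt
=\frac{q!}{(p-1)!}\,\frac{(1-j)_{p-1}}{(1+j)_q},
\]
and \eqref{eq:double} follows. The corollary is the case $a=b=N$, $c=M$, $y=(l',l,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
The idea is to compare the recurrences satisfied by $P$ with those satisfied by single sums, in the limit where $l$ and $N^2/(N+M)$ are fixed. The former tend to the third order differential equation for the square of a Laguerre function. The latter break up into generalized hypergeometric equations and equations for one-dimensional integrals, and the singularities of these cannot match. (Differential modules were used in a similar spirit by Fres\'an and Jossen \cite{FJ} to exhibit a non-hypergeometric $E$-function.)

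Precisely, suppose that $P$ is a finite sum of single sums on a sector. By Lemma~\ref{lem:N}, the difference module generated by $P$ contains a three-dimensional module $\cN$, which stays irreducible over a certain field $\KK$ of Laurent series. Being irreducible, $\cN$ meets the sum $\cG_0$ of all one-dimensional modules trivially. By Lemma~\ref{lem:sum} it is therefore a subquotient of the module $\cH(\Phi)$ attached to one of the sums. By Lemma~\ref{lem:cover}, $\KK\otimes\cN$ is then a subquotient of one of the local modules $\cH_B$. This contradicts Lemma~\ref{lem:pieces}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center} and Corollary~\ref{cor:third}]
The theorem follows from \eqref{eq:kenyon} and Lemma~\ref{lem:G}. That lemma also gives $\Sigma_1+\Sigma_2+\Sigma_3\in1+\cR H$. If $A_1=A_2=A_3=m$, then the three sums are equal, and every element of $\cR$ specializes to a rational function of $m$. Hence each $\Sigma_i$ is $1/3$ plus a rational function times $H(m,m,m)=\binom{2m}m^3/\binom{6m}{3m}$. It remains to expand the determinant.
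\end{proof}

\section{From rhombus tilings to integrals}

We start from Kuperberg's observation \cite{Ku} that the Kasteleyn matrix of the hexagon is a raising operator for $\mathfrak{sl}_2$. The irreducible representation of dimension $h$ can be realized on $\Q[z]/(z^h)$, with raising and lowering operators $Ez^x=z^{x+1}$ and $Fz^x=x(h-x)z^{x-1}$. Let $\Lambda_h(x,y;t)$ be the coefficient of $z^x$ in $e^{-tE}e^Fz^y$. Expanding the exponentials gives, for $j\ge0$,
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda_h(x,x+j;t)&=\frac{(x+1)_j(h-x-j)_j}{j!}\,\hyp(-x,h-x;j+1;t),\\
\Lambda_h(x+j,x;t)&=\frac{(-t)^j}{j!}\,\hyp(-x,h-x;j+1;t).
\end{aligned}
\end{equation}

Consider the tensor product $\cV_n=\Q[z_1,z_2,z_3]/(z_1^{n_1},z_2^{n_2},z_3^{n_3})$. Here $E$ is multiplication by $z_1+z_2+z_3$, and the monomial $z^x$ has weight $2|x|+3-|n|$. Thus the black and white triangles index the monomials of weight $-1$ and $+1$, and the Kasteleyn matrix is the matrix of $E$ between these two weight spaces.

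\begin{prop}\label{prop:inv}
For every black triangle $x$ and every white triangle $y$,
\[
G_n(x,y)=\int_0^1\prod_{i=1}^3\Lambda_{n_i}(x_i,y_i;t)\,dt.
\]
\end{prop}

\begin{proof}
The right-hand side is the coefficient of $z^x$ in $\int_0^1e^{-tE}e^Fz^y\,dt$. So we must show that the component of $\int_0^1e^{-tE}e^F\,dt$ from weight $+1$ to weight $-1$ inverts $E$. This can be checked on each irreducible summand of $\cV_n$. All weights are odd, so such a summand has even dimension $2h$. By \eqref{eq:Lambda},
\[
\Lambda_{2h}(h-1,h;t)=h^2\,\hyp(1-h,1+h;2;t)=-\frac d{dt}\,\hyp(-h,h;1;t).
\]
The integral of this over $[0,1]$ is $1$, because $\hyp(-h,h;1;1)=0$ by the Chu--Vandermonde summation.
\end{proof}

\section{Evaluations near the center}

We first compare the matrices $G_n$ of neighbouring hexagons. Let $m\in\Z^3$ satisfy $|m|=2S+1$ and $\nu_i:=S-m_i\ge0$. The monomials of weight $0$ in $\cV_m$ are those of degree $S-1$. Each of them can be written uniquely as $z^y=Eg+v$, where $g$ has weight $-2$ and $v$ is $\mathfrak{sl}_2$-invariant. Let $G_m(x,y)$ and $\pi_m(x,y)$ be the coefficients of $z^x$ in $g$ and $v$, respectively.

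\begin{lem}\label{lem:contig}
For $|x|=S-2$ and $|y|=S-1$ we have, whenever the left-hand sides are defined,
\begin{align*}
G_{m-e_i}(x,y)&=G_m(x,y)-(x_i+1)\,\pi_m(x+e_i,y),\\
G_{m+e_i}(x+e_i,y+e_i)&=G_m(x,y)+(m_i-x_i-1)\,\pi_m(x+e_i,y).
\end{align*}
\end{lem}

\begin{proof}
Let $\iota$ be the quotient map $\cV_m\to\cV_{m-e_i}$, or the map $\cV_m\to\cV_{m+e_i}$ given by multiplication by $z_i$. It commutes with $E$. Hence $\iota v$ has weight $1$ and is killed by $E$, so that $EF\iota v=\iota v$. It follows that $E^{-1}\iota z^y=\iota g+F\iota v$. The coefficient of $\iota z^x$ in $F\iota v$ is given by the sum
\[
\sum_j(x_j+1)(m_j-x_j-1)\,\pi_m(x+e_j,y),
\]
except that the factor belonging to $j=i$ is replaced by $(x_i+1)(m_i-x_i-2)$ in the first case and by $(x_i+2)(m_i-x_i-1)$ in the second. The unmodified sum vanishes since $Fv=0$.
\end{proof}

The numbers $\pi_m(x,y)$ are, up to normalization, products of two $3j$-symbols. Let $T_\nu(x)$ be the coefficient of $z^x$ in $(z_2-z_3)^{\nu_1}(z_3-z_1)^{\nu_2}(z_1-z_2)^{\nu_3}$. Translating and inverting the variables shows that
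\begin{equation}\label{eq:T}
\sum_j(x_j+1)\,T_\nu(x+e_j)=0,\qquad T_\nu\big(m-(1,1,1)-x\big)=(-1)^{|\nu|}T_\nu(x).
\end{equation}
By the first relation, the vector with coefficients $T_\nu(x)\prod_i(m_i-1-x_i)!$ is invariant, and the functional $z^y\mapsto T_\nu(y)\prod_iy_i!$ kills the image of $E$. The invariants form a line. The value of this functional on this vector is $\nu_1!\,\nu_2!\,\nu_3!\,(|\nu|+1)!$, by the classical normalization of the $3j$-symbols (see \cite{Ba}). Therefore
\begin{equation}\label{eq:pi}
\pi_m(x,y)=\frac{T_\nu(x)\,T_\nu(y)}{(|\nu|+1)!}\prod_{i=1}^3\frac{(m_i-1-x_i)!\,y_i!}{\nu_i!}.
\end{equation}

In the rest of this section the differences $n-2\mu$, $m-2\mu$, $x-\mu$ and $y-\mu$ are fixed, and $A_1,A_2,A_3$ are large. For $A_1=A_2=A_3$, a statement corresponding to the next lemma is obtained by computer in \cite[Sec.~3]{Sch}.

\begin{lem}\label{lem:dixon}
We have $\pi_m(x,y)\in\cR H$.
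\end{lem}

\begin{proof}
Dixon's identity states that
\[
T_{2A}(\mu)=\pm|A|!\prod_i\frac{(2A_i)!}{A_i!\,\mu_i!}.
\]
For $\nu=2A$ and $x=y=\mu$, formula \eqref{eq:pi} thus gives $H(A)/(2|A|+1)$. A fixed shift in the argument of any factorial above contributes a unit of $\cR$. Hence it is enough to show that $T_\nu(x)\in\cR\,T_{2A}(\mu)$. After shifting $A$ we may assume that $\nu-2A$ has nonnegative entries. Multiplying out the surplus factors then reduces us to $\nu=2A$.

Write $T=T_{2A}$. By \eqref{eq:T} we have $T(\mu+\xi)=T(\mu-\xi)$. The first relation in \eqref{eq:T}, taken at $x=\mu-e_i$ for $i=1,2,3$, is then a linear system in three unknowns, and it yields
\[
T(\mu+e_1-e_2)=\frac{\mu_3(\mu_3+1)-\mu_1(\mu_1+1)-\mu_2(\mu_2+1)}{2(\mu_1+1)(\mu_2+1)}\,T(\mu).
\]
The first relation in \eqref{eq:T} and its mirror image connect the values of $T$ at the three corners of every unit triangle of the lattice $|x|=|\mu|$. Their coefficients are units of $\cR$. So the claim spreads from two adjacent points to all points.
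\end{proof}

\begin{lem}\label{lem:G}
Modulo $\cR H$ we have $G_n(x,y)\equiv\Omega(y-x)$ and $\Sigma_1+\Sigma_2+\Sigma_3\equiv1$.
\end{lem}

\begin{proof}
There are four steps.

\step{Step 1. The class of $G_n(x,y)$ depends only on $d=y-x$}
By Lemmas~\ref{lem:contig} and~\ref{lem:dixon} with $m=n+e_j$, the class does not change under the move $(n,x,y)\mapsto(n+e_i+e_j,\,x+e_i,\,y+e_i)$. Differences of these moves translate $n$ alone, or $x$ and $y$ alone, by any $e_i-e_j$. A single move increases $S$ by $1$. So the moves connect all triples with the same $d$. We denote the class by $G(d)$.

\step{Step 2. $G(e_i)\equiv\Sigma_i$}
Let $i=3$, $(a,b,c)=(2A_1+1,2A_2+1,2A_3)$ and $y=\mu+e_3$. In terms of the Legendre polynomials $\ell_j=\hyp(-j,j+1;1;t)$, comparison of coefficients gives $p^2\,\hyp(1-p,1+p;2;t)=\sum_{j<p}(2j+1)\ell_j$. Thus \eqref{eq:int} becomes
\[
\sum_{j\le\mu_3}(2j+1)\int_0^1\ell_{\mu_1}\ell_{\mu_2}\ell_j\,dt.
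\]
By Adams' formula (see \cite[\S34.3]{DLMF}), $\int_0^1\ell_{\mu_1}\ell_{\mu_2}\ell_{\mu_3}\,dt=H(A)/(2|A|+1)$, and the integral vanishes for triples of degrees which do not come from a vector $A$ of nonnegative integers. Putting $j=\mu_3-2k$ we obtain $\Sigma_3$.

\step{Step 3. $G(j,-j,1)\equiv0$ for $j\ne0$}
Let $y-x=(-j,j,1)$. In Proposition~\ref{prop:inv}, interchange $x_i$ and $y_i$ for $i=1,2$. By \eqref{eq:Lambda} the powers of $t$ compensate each other, and we find
\[
G(-j,j,1)\equiv\varrho\,G(j,-j,1),\qquad
\varrho=\prod_{i=1}^2\frac{y_i!\,(n_i-1-x_i)!}{x_i!\,(n_i-1-y_i)!}.
\]
The triple $(n+e_1+e_3,\,x+e_3,\,y+e_3)$ gives the same congruence with $\varrho$ replaced by $\varrho\,(n_1-x_1)/(n_1-y_1)$. The two factors differ by $j\varrho/(n_1-y_1)$, which is a unit of $\cR$. The claim follows.

\step{Step 4. General $d$}
As $G_n$ inverts $E$, we have $\sum_iG_n(x,x'+e_i)=\delta_{x,x'}$. For $x'=x$ this says that $\Sigma_1+\Sigma_2+\Sigma_3\equiv1$. Every $d$ has a positive coordinate, say $d_3$. If $d_3\ge2$, the same relation gives $G(d)\equiv-G(d+e_1-e_3)-G(d+e_2-e_3)$. By iteration,
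\[
G(d)\equiv(-1)^{d_3-1}\sum_j\binom{d_3-1}j\,G(d_1+j,-d_1-j,1).
\]
By Steps 2 and 3 this is $\Omega(d)$.
\end{proof}

\section{Difference modules and orthogonal polynomials}

We turn to the details for Theorem~\ref{thm:no}. Put $L=N+M$ and $K=\C(N,L,l)$. We use the shifts
\[
\sigma:N\mapsto N+D,\qquad \sigma':l\mapsto l+D,\qquad \tau:k\mapsto k+1,
\]
all of which fix $L$. By splitting the sums according to residue classes of $k$ and shrinking the sector, we may assume that $D\ge2$ and that each sum \eqref{eq:single} has the following properties. The coefficient $m_i$ of $k$ in $\lambda_i$ is an integer. The shifts $\sigma,\sigma'$ change $\lambda_i$ by integers, which are multiples of $m_i$ if $m_i\ne0$. Finally, $v-u$ is constant or has a linear part which is positive on $\cC$.

A \emph{module} is a $K$-vector space with commuting bijective semilinear actions of $\sigma$ and $\sigma'$. Consider the sets obtained from a sector $s_1+(\cC\cap D\Z^3)$, $s_1\equiv s_0\pmod D$, by removing the zeros of a nonzero polynomial. The functions defined on such a set form a module $\cG$, if functions which agree on such a set are identified. Let $\cG_0$ be the sum of its one-dimensional submodules.

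Given $\Phi$ as in \eqref{eq:single}, let $\cO$ be the ring obtained from $K[k]$ by inverting all $\lambda_i+j$ with $j\in\Z$ and $m_i\ne0$. The three shifts act on $\cO\Phi$, and we define the module
\[
\cH(\Phi)=\cO\Phi\big/(\tau-1)\cO\Phi.
\]
The next lemma is the principle behind creative telescoping.

\begin{lem}\label{lem:sum}
The class of the sum \eqref{eq:single} lies in the image of a homomorphism $\cH(\Phi)\to\cG/\cG_0$.
\end{lem}

\begin{proof}
A term with $k=u+j$ or $k=v-j$, for fixed $j$, lies in $\cG_0$. This settles the case where $v-u$ is constant. Otherwise send $h\Phi$ to $\sum_{k=u+J}^{v-J}h\Phi$, with $J$ large in terms of $h$. The function $h$ has no pole in this range, since near a zero of $\lambda_i+j$ the form $\lambda_i$ would take a value in $\{0,-1,\dots\}$. Modulo $\cG_0$ the map is independent of $J$, commutes with $\sigma$ and $\sigma'$, and kills telescoping sums.
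\end{proof}

We take the limit described in Section~2 formally. Let
\[
\kk=\overline{\C(r)}(l),\qquad \KK=\kk((\ep^{1/e})),
\]
where the positive integer $e$ will be chosen in Section~6. We give $\KK$ an $\ep$-adic absolute value, with $|\ep|<1$, and embed $K$ by
\[
N=r/\ep,\qquad L=1/\ep^2,\qquad\text{so that}\qquad w:=r^2=N^2/L.
\]
Then $\sigma$ extends to $\KK$ as $\exp(D\ep\,\partial_r)$, and $\sigma'$ acts on the coefficients.

A \emph{lattice} in a finite-dimensional $\KK$-space is the $\kk[[\ep^{1/e}]]$-span of a basis. Its \emph{reduction} is its quotient modulo $\ep^{1/e}$. If $\sigma=1+O(\ep)$ on a lattice, then $(\sigma-1)/(D\ep)$ turns the reduction into a differential module over $(\kk,\partial_r)$. When discussing differential equations we identify the algebraic closure of $\C(l)$ with $\C$, so that $l$ becomes a transcendental number.

The $N$ rhombi on the axis form the orthogonal polynomial ensemble for the uniform weight on $\{0,\dots,L-1\}$ (see \cite{HG,Jo}). Hence
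\begin{equation}\label{eq:density}
P=\sum_{j<N}C_jU_j^2,
\end{equation}
where the $U_j$ are the discrete Chebyshev polynomials and the $C_j$ are the reciprocals of their squared norms:
\[
U_j={}_3F_2(-j,j+1,-l;1,1-L;1),\qquad C_j=\frac{(2j+1)\,(L-1)!^2}{(L+j)!\,(L-j-1)!}.
\]
Put $V_N=\frac N2(U_N-U_{N-1})$. The three-term recurrence and the structure relation of these polynomials (see \cite[Ch.~2]{NSU}) take the form
\begin{gather}
\begin{aligned}
(L-N-1)V_{N+1}&=(L+N)V_N-(2N+1)\,l\,U_N,\\
U_{N+1}&=U_N+2V_{N+1}/(N+1),
\end{aligned}\label{eq:rec}\\
l(L-l)\big(U_N(l)-U_N(l-1)\big)=(L+N)V_N(l)-Nl\,U_N(l).\label{eq:str}
\end{gather}
We now drop the index $N$. Let $\cN\subset\cG$ be the span of $CU^2$, $CUV$ and $CV^2$.

\begin{lem}\label{lem:N}
The space $\cN$ is a three-dimensional submodule of the module generated by $P$, and $\KK\otimes\cN$ is irreducible under $\sigma$. On the lattice spanned by $CU^2,CUV,CV^2$ we have $\sigma=1+O(\ep)$, and $\sigma'$ is bijective. The reduction $\bar\cN$ has the following properties.
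\begin{enumerate}
\item It is irreducible as a differential module.
\item Its monodromy at $r=0$ is a Jordan block of size $3$.
\item Its formal solutions at $r=\infty$ are $e^{-w}r^{4l+1}$, $r^{-1}$ and $e^{w}r^{-4l-3}$, each multiplied by a power series in $1/r$.
\item Its composition factors under $\sigma'$ are not all one-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:str}, $\cN$ is a submodule of $\cG$. Treat its three generators as independent symbols for the moment, with $\sigma$ acting by \eqref{eq:rec}. Expansion in $\ep$ shows that $\sigma=1+O(\ep)$, and that in the reduction
\[
\partial_wU=V/w,\qquad \partial_wV=V-lU,\qquad \partial_rC=(1/r-2r)\,C.
\]
So the solutions of $\bar\cN$ are spanned by $re^{-w}$ times the products of two solutions of Laguerre's equation
\[
wU''+(1-w)U'+lU=0.
\]
As $l\notin\Z$, this equation is irreducible. It has a logarithmic solution at $w=0$, and its formal solutions at infinity begin with $w^l$ and $e^ww^{-l-1}$. This gives (2) and (3). Its differential Galois group is irreducible and contains a nontrivial unipotent element, so it contains $SL_2$. This persists over algebraic extensions, and (1) follows.

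A proper $\sigma$-submodule over $\KK$ would reduce to a proper submodule of $\bar\cN$, so there is none. Since $\cN\ne0$, the three generators are therefore independent in $\cG$. By \eqref{eq:density}, $\sigma P-P$ lies in $\cN$. It is nonzero, because $D\ge2$ and consecutive orthogonal polynomials have no common zero. So it generates $\cN$.

Finally, \eqref{eq:str} gives $U(l-1)=U-V/l+O(\ep)$. The operator which produces $V$ from $U$ reduces to $w\partial_w$, whence $V(l-1)=V+w(U-V/l)+O(\ep)$. The reduced matrix has determinant $1$, so $\sigma'$ is bijective on the lattice. The reduced relations amount to
\[
(l+1)U(l+1)=(2l+1-w)U(l)-l\,U(l-1).
\]
This recurrence has Perron's formal solution, which is $l^{-1/4}\exp(2\sqrt{-wl})$ times a power series in $l^{-1/2}$. Its square defines a nonzero $\sigma'$-equivariant map from $\bar\cN$ to $\exp(4\sqrt{-wl})\,\overline{\C(r)}((l^{-1/2}))$. For every nonzero $f$ in the latter space, $\sigma'f/f=1+2D\sqrt{-w/l}+\cdots$ is not rational in $l$. So the image has no one-dimensional submodule, which proves (4).
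\end{proof}

\section{Auxiliary lemmas}

We now decompose $\KK\otimes\cH(\Phi)$ according to the size of $k$. We use elementary non-archimedean function theory in one variable, for which see \cite[Ch.~2]{FP}. The norm of a function on a circle always means its Gauss norm.

Put $W=\tau\Phi/\Phi$ and $\Delta u=W\tau u-u$, so that $(\tau-1)(u\Phi)=(\Delta u)\Phi$. Each $\lambda_i+j$ with $m_i\ne0$ is a constant multiple of
\begin{equation}\label{eq:factor}
k+\alpha+\gamma,\qquad \alpha\in\Q L+\Q N,\quad\gamma\in\C+\Q l.
\end{equation}
The function $W$ is a complex number times a product of such factors and their inverses. We call the finitely many $\alpha$ that occur, together with $0$, the \emph{nodes}. The distance between two nodes is $|\ep|^{-1}$ or $|\ep|^{-2}$, whereas $|\gamma|\le1$.

For a node $\alpha$ put $\theta=(k+\alpha)(W-1)$. Using Newton polygons, choose rational numbers $0=\rho_0<\dots<\rho_q<\rho_{q+1}=\infty$, among them $1$ and $2$, such that on each annulus
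\[
|\ep|^{-\rho_j}<|k+\alpha|<|\ep|^{-\rho_{j+1}}
\]
about a node one of the following holds:
\begin{itemize}
\item[(I)] $\theta$ has no zeros or poles, and $|\theta|>1$;
\item[(II)] $|\theta-\theta_0|<1$ for some $\theta_0\in\kk$.
\end{itemize}
Let $e$ be a common denominator of $\rho_0,\dots,\rho_q$.

Consider the finitely many discs $B=\{|k+\alpha|\le|\ep|^{-\rho}\}$, where $\alpha$ is a node and $\rho\in\{\rho_0,\dots,\rho_q\}$. On $B$ we use the coordinate $\kappa=\ep^\rho(k+\alpha)$. If $\rho>0$, let $\cO_B$ be the ring of analytic functions on the set obtained from $B$ by removing, for each node $\alpha'$, the open disc of the same radius about $-\alpha'$. Concretely,
\[
\cO_B=\bar\cO_B((\ep^{1/e})),
\]
where $\bar\cO_B$ is $\kk[\kappa]$ with the reductions of $\ep^\rho(k+\alpha')$, $-\alpha'\in B$, inverted. If $\rho=0$, let $\cO_B$ be $\kk[\kappa]((\ep^{1/e}))$ with the factors \eqref{eq:factor} inverted. The underlying sets of these rings and the annuli partition the $k$-line. The shifts $\sigma,\sigma',\tau$ preserve each of the parts. Put
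\[
\cH_B=\cO_B\Phi\big/(\tau-1)\cO_B\Phi.
\]

\begin{lem}\label{lem:cover}
All composition factors of the kernel of $\KK\otimes\cH(\Phi)\to\bigoplus_B\cH_B$ are one-dimensional.
\end{lem}

\begin{proof}
This is a Mayer--Vietoris argument.

\step{Step 1. The operator $\Delta$ on an annulus}
Write $k$ for $k+\alpha$. On a circle $|k|=R>1$ we have $\tau=\exp(\partial_k)$. So the operators $\tau-1$ and $\tau-1-\partial_k$ have norms at most $R^{-1}$ and $R^{-2}$. In case (I) we have $|W/(W-1)|<R$, and we put
\[
\Theta=(W-1)^{-1}\Delta=1+\frac W{W-1}(\tau-1).
\]
In case (II), let $\Pi$ extract the term with $k^{-\theta_0}$ from a Laurent series, with $\Pi=0$ if $\theta_0\notin\Z$, and put
\[
\Theta=k\Delta+\Pi=(k\partial_k+\theta_0+\Pi)+(\theta-\theta_0)+\theta(\tau-1)+k(\tau-1-\partial_k).
\]
In both cases the first summand multiplies each power of $k$ by a constant of absolute value $1$, and the other summands have norm less than $1$ on every circle of the annulus. Hence $\Theta$ is a bijection on the analytic functions on the annulus, and it is isometric on every circle. In particular, the solutions of $\Delta u=0$ on the annulus form a space of dimension at most $1$.

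\step{Step 2. Analytic continuation}
Let $h\in\KK\otimes\cO$ and $u\in\cO_B$ satisfy $\Delta u=h$. We claim that $u$ extends to each annulus adjacent to the underlying set of $\cO_B$.

Expand $u$ in the field $\mathcal E=\kk((\kappa))((\ep^{1/e}))$ if the annulus lies inside $B$, and in $\mathcal E=\kk((\kappa^{-1}))((\ep^{1/e}))$ if it lies outside. Here $\kappa$ is taken with respect to the node of the annulus. Then $f=\Theta u$ equals $h/(W-1)$ or $kh+\Pi u$. So it is a rational function without poles on the annulus. By Step~1, $f=\Theta u'$ with $u'$ analytic on the annulus and $|u'|=|f|$ on every circle. Thus $u'$ is bounded as $|\kappa|\to1$, and its Laurent series belongs to $\mathcal E$.

Order the monomials of $\mathcal E$ by their size just inside the annulus, that is, first by the power of $\ep$ and then by the power of $\kappa$. The estimates of Step~1 hold for leading monomials in this order: the first summand of $\Theta$ preserves the leading monomial of a series, and the others make it smaller. Hence $\Theta$ is injective on $\mathcal E$, and $u=u'$. On the unbounded annulus, the equality $|u|=|f|$ also shows that $u$ grows at most polynomially.

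\step{Step 3. Gluing}
The tuples $(h\Phi,(u_B\Phi)_B)$ with $h=\Delta u_B$ for all $B$ form a module, which maps onto the kernel in question. Each bounded annulus is adjacent to two of the underlying sets. By Step~2, the difference of the two corresponding functions $u_B$ is a solution of $\Delta u=0$ on it. By Step~1, these differences define a homomorphism into a direct sum of modules of dimension at most $1$.

If all differences vanish, the $u_B$ glue to a meromorphic function $u$ on the line. After multiplication by finitely many factors \eqref{eq:factor}, it is entire and of polynomial growth, hence a polynomial. So $u\in\KK\otimes\cO$, and the class of $h\Phi$ is zero. The kernel is therefore a subquotient of the direct sum.
\end{proof}

\begin{lem}\label{lem:pieces}
The module $\KK\otimes\cN$ is not a subquotient of any $\cH_B$.
\end{lem}

\begin{proof}
Suppose that it is. A lattice induces a lattice on every subquotient. Moreover, by the Brauer--Nesbitt argument, two lattices in one space which are preserved by the same operator have reductions with the same composition factors. We record two consequences for a finite-dimensional space with subquotient $\KK\otimes\cN$.

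\begin{itemize}
\item[(a)] Suppose that $\ep^{-m}\sigma'$ is bijective on a lattice. Then $m=0$, and the composition factors of $\bar\cN$ under $\sigma'$ occur in the reduction.
\item[(b)] Suppose that $g_0^{-1}\sigma=1+O(\ep)$ on a lattice, where $g_0\in\KK^\times$. Then $g_0=1+O(\ep)$. Hence the reduction, equipped with $\nabla=(g_0^{-1}\sigma-1)/(D\ep)$, has as a composition factor the tensor product of $\bar\cN$ with a one-dimensional differential module.
\end{itemize}
Indeed, otherwise $\sigma'$ would multiply all norms by $|\ep|^m\ne1$, or $\sigma-1$ would multiply all norms by $|g_0-1|>|\ep|$. After iteration this contradicts Lemma~\ref{lem:N}.

Since $\tau$ acts trivially on $\cH_B$, we may compose $\sigma$ with a power of $\tau$ so that it fixes $\kappa$. Put $g=\sigma\Phi/\Phi$. Let $W_0$ be the function obtained from $W$ by deleting the $\gamma$'s in \eqref{eq:factor}. For $\rho>0$ we have $W/W_0=1+O(\ep^\rho)$ in $\cO_B$. There are three cases.

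\step{Case 1: $\rho>0$, and $|\theta|>1$ on the circle $|\kappa|=1$}
A scalar multiple of $\Delta$ reduces to multiplication by the leading coefficient $\omega\in\bar\cO_B$ of $W-1$. This is also the leading coefficient of $W_0-1$, so it does not involve $l$. Thus $\cH_B$ has a lattice with reduction $\bar\cO_B/\omega\bar\cO_B$. A suitable $\ep^{-m}\sigma'$ acts on the reduction as the shift of $l$ followed by multiplication by a unit. It preserves the ideals generated by the divisors of $\omega$, and $\omega$ splits into linear factors over $\overline{\C(r)}$. So all composition factors are one-dimensional. By (a), this contradicts Lemma~\ref{lem:N}(4).

\step{Case 2: $\rho>0$, and $|\theta|\le1$ on the circle $|\kappa|=1$}
Now $W=1+\ep^\rho\omega+\cdots$ with $\omega\in\bar\cO_B$, and $\ep^{-\rho}\Delta$ reduces to $\partial_\kappa+\omega$. From $\sigma\tau=\tau\sigma$ we get $\tau g/g=\sigma W/W=1+O(\ep^{\rho+1})$. Hence
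\[
g=g_0(1+D\ep\eta+\cdots),\qquad g_0\in\KK^\times,\quad\eta\in\bar\cO_B,\quad\partial_\kappa\eta=\partial_r\omega.
\]
So (b) applies, and the reduction is a quotient of $\bar\cO_B/(\partial_\kappa+\omega)\bar\cO_B$ with $\nabla=\partial_r+\eta$. This is the de Rham cohomology of a punctured line, twisted by the closed form $\omega\,d\kappa+\eta\,dr$, with its Gauss--Manin connection.

Homogeneity determines how this form depends on $r$. Put
\[
\delta=N/L=r\ep,\qquad R=w\delta^{-\rho},\qquad t=(k+\alpha)/R=r^{\rho-2}\kappa.
\]
Since $N/R=\delta^{\rho-1}$ and $L/R=\delta^{\rho-2}$, the function $W_0$ is a power of $w$ times a Puiseux series in $\delta$ with coefficients in $\C(t)$. As $W_0$ reduces to $1$, that power of $w$ is trivial. It follows that $R(W_0-1)$ reduces to $wf_1(t)$ with $f_1\in\C(t)$. Furthermore, $R(W/W_0-1)$ reduces to a sum $f_0(t)$ of terms $\pm\gamma/(t+c)$ with $c\in\Q$. In the coordinates $(t,w)$ our form is thus $(wf_1+f_0)\,dt+\tilde\eta\,dw$, with $\tilde\eta$ rational in $t$. As it is closed, $f_1=f'$ for some $f\in\C(t)$, and $\tilde\eta-f$ does not depend on $t$. Up to a one-dimensional tensor factor, the form is therefore $d(wf)+f_0\,dt$.

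By the perfect pairing between de Rham cohomology and rapid decay homology \cite{BE}, all solutions of the connection are integrals
\[
\int h(t)\,e^{wf(t)}\exp\Big(\int f_0\,dt\Big)\,dt
\]
over twisted cycles which may run into the poles of $f$ through the sectors where $e^{wf}$ decays. Let $w$ circle the origin. The compact cycles form a subspace on which the monodromy is trivial. The quotient embeds into the space spanned by the finitely many sectors. On that space the monodromy is a monomial matrix, and hence diagonalizable. So all Jordan blocks have size at most $2$. This contradicts Lemma~\ref{lem:N}(2).

\step{Case 3: $\rho=0$}
Let $\mathcal T=\kk[\kappa]((\ep^{1/e}))$. Then $\cH_B$ is the directed union of the $\sigma$-stable images of the spaces $\mathcal T\Phi/Q$, where $Q$ is a product of factors \eqref{eq:factor}. Being irreducible under $\sigma$, the module $\KK\otimes\cN$ is a subquotient of one of these images. Since $\Phi/Q$ is again a product of the form \eqref{eq:single}, we may take $Q=1$.

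Consider a factor \eqref{eq:factor} belonging to a node $\alpha'\ne\alpha$. If $\alpha'-\alpha$ involves $L$, it is an element of $\KK$ times $1+O(\ep^2)$. If $\alpha'-\alpha=cN$, it equals $(cN+\gamma)(1+\ep\kappa/(cr)+O(\ep^2))$. Let $j=\sum\pm m_i$, the sum being taken over the gamma factors with nodes of the second kind. Then
\[
W=\ep^m\zeta r^j\big(1+O(\ep)\big)\frac{p_1(\kappa)}{p_2(\kappa)},\qquad
g=g_0\big(1+D\ep j\kappa/r+O(\ep^2)\big),
\]
with $m\in\Z$, $\zeta\in\C^\times$ and monic polynomials $p_1,p_2\in\C(l)[\kappa]$.

The quotient of $\mathcal T$ by $\Delta(p_2(\kappa-1)\mathcal T)$ is finite-dimensional and maps onto the image under consideration. So (b) applies to it. The reduction is a quotient of $\kk[\kappa]$ with $\nabla=\partial_r+j\kappa/r$. If $j=0$, this connection is trivial, contrary to Lemma~\ref{lem:N}(1).

If $j\ne0$, put $\vartheta=(r/j)\nabla$. Then $\vartheta^i1=\kappa^i$, so the class of $1$ generates the reduction. The relation $\Delta(p_2(\kappa-1))=0$ shows that this class is killed by
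\[
\zeta r^jp_1(\vartheta)-p_2(\vartheta-1)
\]
if $m=0$, and by one of the two terms if $m\ne0$. This is a generalized hypergeometric operator in the variable $\zeta r^j$, or an Euler operator. At $r=\infty$, those formal solutions of such an operator which have a nontrivial exponential factor are this factor times $r^{\chi}$ times a Puiseux series, with one and the same exponent $\chi$ (see \cite[\S16.11]{DLMF}, \cite[Ch.~3]{Ka}).

The three solutions in Lemma~\ref{lem:N}(3) have distinct exponential factors. After tensoring with a one-dimensional module, at least two of these factors are nontrivial. The corresponding exponents must then agree modulo $\Q$. But they differ by $\pm4l$ or $\pm8l$ modulo $\Q$, and $l$ is transcendental. This contradiction finishes the proof.
\end{proof}

\section{Concluding comments and open problems}

(1) The proof of Theorem~\ref{thm:no} applies to every function whose module contains $\cN$, for instance to $C_NU_N^2$. Thus the square of a discrete Chebyshev polynomial is not a finite sum of single sums either. By contrast, Clausen's formula writes the square of a Legendre polynomial as a ${}_3F_2$.

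(2) Theorem~\ref{thm:no} concerns terminating sums of the form \eqref{eq:single}. It says nothing about products of sums, and we have not treated nonterminating series. It also leaves room for single sum formulas on special linear families of hexagons and positions, such as those of \cite{FK1} and Theorem~\ref{thm:center}. Can these families be classified?

(3) Section~4 computes the rational functions in Theorem~\ref{thm:center} by a finite recursion, but it does not give them in closed form. It would be interesting to know for which hexagons and patterns all $f_j$ in Corollary~\ref{cor:third} vanish. This happens for the central rhombus of the hexagon with sides $2m-1,2m-1,2m$ \cite{CK,HG}.

\end{document}
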